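\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmin}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Res}{Res}
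\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\frob}{Frob}
\DeclareMathOperator{\tsym}{TSym}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title{An elementary proof of the norm relations for Asai--Flach classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Grossi's vertical and tame norm relations for the
Asai--Flach classes of a Hilbert modular form over a real quadratic field $F$.
Viewed as a function of the Schwartz datum, an Asai--Flach class is a
distribution on $\Q_\ell^2$, and both relations follow by evaluating its density
at $(0,1)$ on a few vectors. No zeta integrals, Whittaker models, multiplicity
one or cyclicity theorems are used. The argument also applies to base change
forms and to primes ramified in $F$.
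\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
Euler systems bound Selmer groups because their classes remember the Euler
factors of an $L$-function. If $V$ is a $p$-adic representation of $G_\Q$, one
asks for classes $z_N\in H^1(\Q(\mu_N),V^*(1))$ such that, for the primes $\ell$
under consideration,
\[
\cores^{\Q(\mu_{N\ell})}_{\Q(\mu_N)}z_{N\ell}=
\begin{cases}
z_N&\text{if }\ell\mid Np,\\
P_\ell(V,\sigma_\ell^{-1})\,z_N&\text{if }\ell\nmid Np.
\end{cases}
\]
Here $P_\ell(V,X)=\det(1-X\frob_\ell^{-1}\mid V^{I_\ell})$, and $\frob_\ell$ and
$\sigma_\ell$ are arithmetic Frobenius elements. The relation at $\ell=p$ is
called vertical. Those at $\ell\nmid Np$ are called tame, and they are usually
the hard ones.

Building on \cite{Kato,LLZ14}, Lei--Loeffler--Zerbes \cite{LLZ18} constructed
such a system for the Asai representation of a Hilbert modular form over a real
quadratic field $F$. They studied degeneracy maps between Hilbert modular
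surfaces, and obtained tame relations at inert primes and at split primes with
narrowly principal factors. Grossi \cite[Theorem 7.3.2]{Grossi} reached all
inert and split primes by the method of Loeffler--Skinner--Zerbes \cite{LSZ}.
Her proof factors the construction through a principal series, proves a
multiplicity one theorem, and computes with a basis made from zeta integrals. It
excludes twists of base change forms. Groutides \cite{GrRS,GrAs} then proved
integral relations at odd unramified primes in motivic cohomology, where no such
exclusion arises, using a cyclicity theorem and unramified harmonic analysis.
General frameworks for tame relations, based on the classical and on the
relative Satake isomorphism, are due to Shah \cite{Shah} and to Cai--Fan--Lai
\cite{CFL}.

The purpose of this note is to show that Grossi's theorem follows directly from
the $\GL_2$-equivariance of the construction. Let $f$ be a cuspidal Hilbert
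newform of weight $(k+2,k'+2)$, with $k,k'\geq0$ of the same parity. Let $V$ be
its $p$-adic Asai representation and let $0\leq j\leq\min(k,k')$. Let
$S\not\ni p$ be a finite set of primes such that $f$ is unramified outside
$S\cup\{p\}$. For $N$ prime to $S$, let $z_N\in H^1(\Q(\mu_N),V^*(-j))$ be the
Asai--Flach class, whose definition we recall in \S\ref{classes}.

\begin{thmin}[Theorems \ref{vertical} and \ref{tame}]
For every $N$ prime to $S$ and every prime $\ell\notin S$,
\[
\cores^{\Q(\mu_{N\ell})}_{\Q(\mu_N)}z_{N\ell}=
\begin{cases}
z_N&\text{if }\ell\mid Np,\\
P_\ell(V,\ell^{-1-j}\sigma_\ell^{-1})\,z_N&\text{if }\ell\nmid Np.
\end{cases}
\]
\end{thmin}

The form $f$ may be a twist of a base change, and $\ell$ may be $2$ or ramified
in $F$. As in \cite{Grossi}, the coefficients are a $p$-adic field. The only
results we import are those needed to define $V$ and the classes; they are
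stated in \S\ref{eis} and \S\ref{hilbert}.

\subsection*{Strategy and organisation of the paper}
Put $H=\GL_2\subset G=\Res_{F/\Q}\GL_2$, and let $\Pi$ be the representation of
$G(\A_f)$ generated by $f$. The classes are values of an $H$-equivariant pairing
$\fz(\phi,w)$ between Schwartz functions $\phi$ and vectors $w\in\Pi$. Let only
the component of $\phi$ at $\ell$ vary. Then $\phi\mapsto\fz(\phi,w)$ is a
distribution on $\Q_\ell^2$ which is invariant under an open subgroup of
$\SL_2(\Z_\ell)$. Near $(0,1)$ it is therefore a multiple $\lambda(w)$ of Haar
measure.

In \S\ref{local} we write down the Hecke operators and Euler factors. The proof
itself is in \S\ref{towards}. The map $\lambda$ is equivariant for the
stabiliser of $(0,1)$, and so it turns the operator $U(\ell)$ into a norm
(Proposition \ref{dist}). This is the vertical relation. It also reduces the
tame relation to the identity
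\[
\lambda(v)-X\lambda(U(\ell)v)=P_v(X)\,\fz(\ch(\Z_\ell^2),v)
\]
for a spherical eigenvector $v$, where $P_v$ is its Asai polynomial and $X$ is a
scalar multiple of $\sigma_\ell^{-1}$. We prove this identity in Theorem
\ref{localthm} by expanding $U(\ell)v$ into at most four terms. Each term can be
evaluated because the orbits of $(0,1)$ under $\SL_2(\Z_\ell)$ and under its
Iwahori subgroup are differences of two lattices.

In \S\ref{eis} and \S\ref{defs} we recall the Eisenstein classes and the
Asai--Flach classes, and in \S\ref{ES} we read off the norm relations. The local
results allow any target space, and $X$ may be an operator. Hence we need not
decompose into Dirichlet characters, nor treat the case $k+k'=2j$ separately.

Several ingredients have precedents. The test data are those of \cite{Grossi},
modelled on \cite{LSZ}, and $\lambda$ is the limit denoted there by
$\phi_{1,\infty}$. Passing from equivariant distributions to the mirabolic
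subgroup is classical \cite{Bern}, and Groutides \cite{GrRS,GrAs} uses a map in
the opposite direction to study integrality. Proposition \ref{dist} is a form of
the $U(\ell)$-relation of \cite[\S4.3]{Grossi}, proved here like the
distribution relation for modular symbols \cite{MTT}. The closest relatives of
\eqref{val1} and \eqref{val3} are the formulae for degeneracy maps in
\cite{LLZ15,LLZ18}. Deducing norm relations from identities between Schwartz
functions goes back to Colmez's account \cite{Colmez} of Kato's Euler system.
What we add is the direct evaluation in Theorem \ref{localthm}, which replaces
both the geometry of degeneracy maps and the representation theory.

\section{Local Hecke operators for \texorpdfstring{$\GL_2$}{GL2}}\label{local}
Fix a prime $\ell$ and a field $L$ of characteristic zero. Put
$\Oo=\Oo_F\otimes\Z_\ell$ and choose $\delta$ with
$\Oo=\Z_\ell\oplus\Z_\ell\delta$. For each prime $\fl\mid\ell$ of $F$ choose a
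generator $\varpi_\fl$ of $\fl\Oo$. If $\ell$ is inert we take
$\varpi_\fl=\ell$. If $\ell=\fl_1\fl_2$ splits we take $(\ell,1)$ and
$(1,\ell)$, and we shorten the index $\fl_i$ to $i$. Write
\[
u(x)=\sm{1&x\\0&1},\quad \tau=\sm{\ell&0\\0&1},\quad s=\sm{1&0\\0&\ell},\quad
\tau_\fl=\sm{\varpi_\fl&0\\0&1},\quad s_\fl=\sm{1&0\\0&\varpi_\fl},\quad
\eta_m=u(\delta/\ell^m).
\]
In this section and the next, $\Pi$ is any smooth $L$-linear representation of
$G(\Q_\ell)$.

\subsection{The operator \texorpdfstring{$U(\ell)$}{U(l)}}
The vectors fixed by $u(\Oo)$ are preserved by the operators
\[
U(\ell)=\sum_{b\in\Oo/\ell}u(b)\tau,\qquad
U(\fl)=\sum_{b\in\Oo/\fl}u(b)\tau_\fl.
\]
\begin{defi}
A \emph{spherical eigenvector} is a vector $v$ fixed by $\GL_2(\Oo)$, together
with scalars $T_\fl,R_\fl\in L$ for each $\fl\mid\ell$, such that
\begin{equation}\label{hecke}
U(\fl)v+s_\fl v=T_\fl v,\qquad \tau_\fl s_\fl v=R_\fl v.
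\end{equation}
\end{defi}
These are the usual Hecke eigenvalues. The central element $\tau s$ acts on $v$
and its translates by a scalar $R$. It equals $R_\fl$, $R_1R_2$ or $R_\fl^2$
according as $\ell$ is inert, split or ramified.

\begin{lemma}\label{Uv}
For a spherical eigenvector $v$ we have
\[
U(\ell)v=\begin{cases}
T_\fl v-sv&\text{if $\ell$ is inert},\\
T_1T_2v-T_2s_1v-T_1s_2v+sv&\text{if $\ell$ splits},\\
(T_\fl^2-\ell R_\fl)v-T_\fl s_\fl v&\text{if $\ell$ ramifies}.
\end{cases}
\]
\end{lemma}
\begin{proof}
The left side is $U(\fl)v$, $U(\fl_1)U(\fl_2)v$ or $U(\fl)^2v$ respectively.
Substitute $U(\fl)v=T_\fl v-s_\fl v$. In the split case the two factors of
$G(\Q_\ell)$ commute, and in the ramified case $U(\fl)s_\fl v=\ell R_\fl v$.
\end{proof}

\subsection{Euler factors}
Let $\alpha_\fl,\beta_\fl$ have sum $T_\fl$ and product $\#(\Oo/\fl)R_\fl$.
\begin{defi}\label{asai}
The \emph{Asai polynomial} of $v$ is
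\[
P_v(X)=\begin{cases}
(1-\alpha_\fl X)(1-\beta_\fl X)(1-\alpha_\fl\beta_\fl X^2)
 &\text{if $\ell$ is inert},\\
(1-\alpha_1\alpha_2X)(1-\alpha_1\beta_2X)(1-\beta_1\alpha_2X)(1-\beta_1\beta_2X)
 &\text{if $\ell$ splits},\\
(1-\alpha_\fl^2X)(1-\alpha_\fl\beta_\fl X)(1-\beta_\fl^2X)
 &\text{if $\ell$ ramifies}.
\end{cases}
\]
\end{defi}
Put $\omega=\ell^2RX^2$. In the ramified case put also $\kappa=\ell R_\fl X$, so
that $\kappa^2=\omega$. Multiplying out gives
\begin{equation}\label{poly}
P_v(X)=\begin{cases}
(1-T_\fl X+\omega)(1-\omega)&\text{if $\ell$ is inert},\\
(1-\omega)^2-T_1T_2X(1+\omega)+\ell(R_1T_2^2+R_2T_1^2)X^2
 &\text{if $\ell$ splits},\\
(1-\kappa)\big((1+\kappa)^2-T_\fl^2X\big)&\text{if $\ell$ ramifies}.
\end{cases}
\end{equation}

\section{Local norm relations}\label{towards}
Let $\Ss(\Q_\ell^2)$ be the space of locally constant, compactly supported,
$\Q$-valued functions on row vectors, with the action $(h\phi)(x)=\phi(xh)$ of
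$H(\Q_\ell)$. Put $\Lambda=\Z_\ell^2$, $\phi_0=\ch(\Lambda)$ and $e=(0,1)$. We
use the Haar measure on $\Q_\ell^2$ for which
$\Lambda\smallsetminus\ell\Lambda$ has volume $1$.

Let $\bH$ be an $L$-vector space and $\rho:\Q_\ell^\times\to\Aut_L(\bH)$ a
homomorphism. Let $\fz:\Ss(\Q_\ell^2)\otimes_\Q\Pi\to\bH$ be an $L$-linear map
such that
\begin{equation}\label{equiv}
\fz(h\phi,hw)=\rho(\det h)\,\fz(\phi,w)\qquad\text{for all }h\in H(\Q_\ell).
\end{equation}
From now on $X$ denotes the operator $\ell^{-1}\rho(\ell)^{-1}$ on $\bH$. In
\S\ref{secdens} and \S\ref{secdist} it is enough that $\fz$ be defined for
functions vanishing at the origin.

\subsection{The density at \texorpdfstring{$(0,1)$}{(0,1)}}\label{secdens}
\begin{lemma}\label{density}
There is a linear map $\lambda:\Pi\to\bH$ with the following properties.
\begin{itemize}
\item[(i)] If an open subgroup $\Gamma\subset\SL_2(\Z_\ell)$ fixes $w$, and
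$\phi$ is supported in $e\Gamma$, then $\fz(\phi,w)=(\int\phi)\,\lambda(w)$.
\item[(ii)] For $\gamma=\sm{a&b\\0&1}\in H(\Q_\ell)$ we have
$\lambda(\gamma w)=|a|\rho(a)\lambda(w)$.
\end{itemize}
\end{lemma}
\begin{proof}
The orbit $e\Gamma$ is compact. It is open because $\Gamma$ contains
$\sm{d^{-1}&0\\c&d}$ for all $(c,d)$ close to $e$. So for large $i$ it is a
finite union of cosets of $\ell^i\Lambda$, which $\Gamma$ permutes transitively.
By \eqref{equiv}, $\fz(-,w)$ takes the same value on the characteristic
functions of all these cosets. Hence on $e\Gamma$ it is a multiple $\lambda(w)$
of Haar measure. This multiple can be computed on any small neighbourhood of
$e$, so it is independent of $\Gamma$ and linear in $w$. This proves (i).

For (ii), note that $e\gamma=e$. If $\phi$ is supported close enough to $e$,
then (i) applies to both sides of $\fz(\gamma\phi,\gamma w)=\rho(a)\fz(\phi,w)$.
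We conclude using $\int\gamma\phi=|a|^{-1}\int\phi$.
\end{proof}

\subsection{The distribution relation}\label{secdist}
For $m\geq0$ let $\mathcal N_m=\sum_a\rho(a)$, where $a$ runs over the
$\ell$-adic units among the numbers $1+c\ell^m$, $0\leq c<\ell$. These $a$
represent the kernel of $(\Z/\ell^{m+1})^\times\to(\Z/\ell^m)^\times$.

\begin{prop}\label{dist}
If $w$ is fixed by $u(\Oo)$ and by $\sm{a&0\\0&1}$ for all
$a\in\Z_\ell^\times$, then
\[
\mathcal N_m\lambda(\eta_{m+1}w)=\begin{cases}
\ell X\lambda(\eta_mU(\ell)w)&\text{if }m\geq1,\\
\ell X\lambda(U(\ell)w)-\lambda(w)&\text{if }m=0.
\end{cases}
\]
\end{prop}
\begin{proof}
The elements $b+c\delta$ with $0\leq b,c<\ell$ represent $\Oo/\ell$, and
\[
\eta_m\,u(b+c\delta)\,\tau=\sm{\ell&b\\0&1}\,u(a\delta/\ell^{m+1}),
\qquad\text{where }a=1+c\ell^m.
\]
Apply this to $w$, use Lemma \ref{density}(ii), and sum over $b$ and $c$. We get
\[
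\ell X\lambda(\eta_mU(\ell)w)=\sum_{c}\lambda\big(u(a\delta/\ell^{m+1})w\big).
\]
If $a$ is a unit, then $u(a\delta/\ell^{m+1})w=\sm{a&0\\0&1}\eta_{m+1}w$, so the
corresponding term is $\rho(a)\lambda(\eta_{m+1}w)$. Otherwise $m=0$ and
$a=\ell$, and the term is $\lambda(w)$. Finally, $\eta_0$ fixes $U(\ell)w$.
\end{proof}

\subsection{The tame relation}
\begin{thm}\label{localthm}
For every spherical eigenvector $v$,
\[
\mathcal N_0\,\lambda(v-\eta_1v)=\ell\,P_v(X)\,\fz(\phi_0,v).
\]
\end{thm}
\begin{proof}
Write $z=\fz(\phi_0,v)$. Lemma \ref{density}(ii) gives
$\mathcal N_0\lambda(v)=(\ell-1)\lambda(v)$. By Proposition \ref{dist}, the claim
is therefore
\begin{equation}\label{goal}
\lambda(v)-X\lambda(U(\ell)v)=P_v(X)z.
\end{equation}
We evaluate $\lambda$ on the vectors which occur in Lemma \ref{Uv}. Since
$\ch(\Lambda h)=h^{-1}\phi_0$, formula \eqref{equiv} shows that for every
translate $w$ of $v$
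\begin{equation}\label{lattices}
\fz(\ch(\Lambda\tau),w)=\ell X\,\fz(\phi_0,\tau w),\qquad
\fz(\ch(\ell\Lambda),w)=\omega\,\fz(\phi_0,w).
\end{equation}

The vector $v$ is fixed by $\SL_2(\Z_\ell)$, under which the orbit of $e$ is
$\Lambda\smallsetminus\ell\Lambda$. Moreover $sv=R\tau^{-1}v$. The two parts of
Lemma \ref{density} thus give
\begin{equation}\label{val1}
\lambda(v)=(1-\omega)z,\qquad X\lambda(sv)=\omega\lambda(v).
\end{equation}
If $\ell$ is inert, the left side of \eqref{goal} is then
$(1-T_\fl X+\omega)(1-\omega)z$, and we are done.

Otherwise write $\ell\Oo_F=\fl\fl'$, where possibly $\fl'=\fl$. The vector
$s_\fl v$ is fixed by the matrices in $\SL_2(\Z_\ell)$ which are upper
triangular modulo $\ell$. The orbit of $e$ under this group is
$\ell\Z_\ell\times\Z_\ell^\times=\Lambda\tau\smallsetminus\ell\Lambda$, which has
volume $1/(\ell+1)$. As $\tau s_\fl v=R_\fl\tau_{\fl'}v$, Lemma
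\ref{density}(i) and \eqref{lattices} give
\[
\lambda(s_\fl v)=(\ell+1)\big(\ell R_\fl X\,\fz(\phi_0,\tau_{\fl'}v)
-\omega\,\fz(\phi_0,s_\fl v)\big).
\]
By \eqref{hecke}, $T_\fl v$ is a sum of $\ell+1$ translates of $v$, among them
$s_\fl v$ and $\tau_\fl v$. The corresponding cosets of $\GL_2(\Oo)$ are indexed
by $\mathbb P^1(\Oo/\fl)=\mathbb P^1(\mathbb F_\ell)$. The group
$\SL_2(\Z_\ell)$ permutes them transitively and fixes $\phi_0$. So
$\fz(\phi_0,-)$ takes the value $T_\fl z/(\ell+1)$ on each of these translates,
and likewise for $\fl'$. Hence
\begin{equation}\label{val3}
\lambda(s_\fl v)=(\ell R_\fl T_{\fl'}X-\omega T_\fl)\,z.
\end{equation}

Now insert \eqref{val1} and \eqref{val3} into Lemma \ref{Uv}. The left side of
\eqref{goal} becomes $z$ multiplied by
\begin{align*}
&(1-T_1T_2X-\omega)(1-\omega)+\ell(R_1T_2^2+R_2T_1^2)X^2-2\omega T_1T_2X
 &&\text{if $\ell$ splits},\\
&(1-T_\fl^2X+\kappa)(1-\kappa^2)+(\kappa-\kappa^2)T_\fl^2X
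 &&\text{if $\ell$ ramifies}.
\end{align*}
In both cases this is the polynomial \eqref{poly}.
\end{proof}

\begin{rmk}
For $\rho=|\cdot|^{-h}$ we have $\mathcal N_0=\ell-1$ and $X=\ell^{-1-h}$. If
$\Pi$ is an unramified principal series and $\ell$ is unramified in $F$, the
theorem reads
\[
\lambda(v-\eta_1v)=\tfrac{\ell}{\ell-1}\,L(\mathrm{As}(\Pi),h)^{-1}\,
\fz(\phi_0,v).
\]
This is the final corollary of \cite[\S4.3]{Grossi}, without the hypotheses on
Satake parameters and Siegel sections.
\end{rmk}

\section{Eisenstein classes on modular curves}\label{eis}
It remains to recall the classes and to see that they fit the setting of
\S\ref{towards}. From now on $L$ is a sufficiently large finite extension of
$\Q_p$, and the cohomology of varieties is continuous \'etale cohomology
\cite{Jan}. We write $Y_H(W)$ and $Y_G(K)$ for the Shimura varieties over $\Q$
of levels $W$ and $K$, and $\iota:Y_H\to Y_G$ for the natural map of towers.
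Adelic groups act on cohomology by pullback along right translation. All levels
are taken sufficiently small, so that the varieties are smooth, the coefficient
sheaves descend to them, and $Y_H(W')\to Y_H(W)$ is \'etale of degree $[W:W']$.

\subsection{Conventions}
For $a\in\A_f^\times$ write $a=qa_0$ with $q\in\Q_{>0}$ and
$a_0\in\hat\Z^\times$. Then $\|a\|=q^{-1}$, and we let
$\sigma(a)\in\gal(\Q^{\mathrm{ab}}/\Q)$ act on roots of unity by
$\zeta\mapsto\zeta^{1/a_0}$. Let $\sigma_\ell$ be the image of
$\ell\in\Q_\ell^\times$. It is the arithmetic Frobenius on roots of unity of
order prime to $\ell$, and it fixes those of $\ell$-power order.

A point of $Y_H$ is an elliptic curve up to isogeny with an isomorphism $\beta$
from $\A_f^2$ to its rational adelic Tate module. An element $h$ replaces
$\beta$ by $x\mapsto\beta(xh^{-1})$. Let $\hh$ be the sheaf of $p$-adic Tate
modules, tensored with $L$. The Weil pairing provides an inclusion
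$\Q^{\mathrm{ab}}\subset\Oo(Y_H)$, on which $h$ acts by $\sigma(\det h)$. It
also provides a generator of $(\wedge^2\hh)(-1)$, on which $h$ acts by
$\|\det h\|$.

\subsection{Eisenstein classes and the Clebsch--Gordan map}
Fix integers $t,t'$ with $k+2t=k'+2t'$, and put $r=k+k'-2j$ and $\nu=j+t+t'$.
Let $\Ss_0$ denote the Schwartz functions vanishing at the origin. Siegel units
(for $r=0$) and Beilinson's Eisenstein symbol (for $r>0$) give an
$H(\A_f)$-equivariant linear map
\[
\Ss_0(\A_f^2)\longrightarrow \varinjlim_W H^1(Y_H(W),\tsym^r\hh(1));
\]
see \cite[Th\'eor\`eme 1.8]{Colmez} and \cite[\S7]{LSZ}. A function fixed by $W$
gives a class of level $W$.

Let $\D$ be the $G(\A_f)$-equivariant sheaf on $Y_G$ of weight $(k,k',t,t')$
defined in \cite[\S3.2]{LLZ18}, Tate twisted by $-t-t'$. Thus
\[
\iota^*\D=\tsym^k\hh\otimes\tsym^{k'}\hh\otimes
\big((\wedge^2\hh)(-1)\big)^{\otimes(t+t')}.
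\]
There is an equivariant Clebsch--Gordan map
$\tsym^r\hh\otimes(\wedge^2\hh)^{\otimes j}\to\tsym^k\hh\otimes\tsym^{k'}\hh$;
see \cite[\S3.3]{LLZ18}. Multiply the Eisenstein class of $\phi$ by the $\nu$-th
power of the generator above, and apply this map. We obtain classes
\begin{equation}\label{eisequiv}
\E(\phi)\in \varinjlim_W H^1(Y_H(W),\iota^*\D(1-j)),\qquad
h\,\E(\phi)=\|\det h\|^{\nu}\,\E(h\phi).
\end{equation}

\section{The Asai--Flach pairing and classes}\label{defs}
\subsection{Hilbert modular forms and their Galois representations}
\label{hilbert}
Let $\Pi$ be the $L$-linear representation of $G(\A_f)$ attached to $f$ in
weight $(k+2,k'+2,t,t')$. For $\ell\notin S\cup\{p\}$, every vector of $\Pi$
fixed by $G(\Z_\ell)$ is a spherical eigenvector with the Hecke eigenvalues of
$f$. The two-dimensional Galois representation of $f$ is unramified at each
$\fl\mid\ell$, and geometric Frobenius has eigenvalues $\alpha_\fl,\beta_\fl$ on
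it \cite{Taylor}. By definition, $V$ is its tensor induction to $G_\Q$, Tate
twisted by $t+t'$. Consequently, for such a vector $w$,
\begin{equation}\label{euler}
P_w(X)=P_\ell(V,\ell^{t+t'}X).
\end{equation}
(If $\ell$ ramifies in $F$, inertia acts by exchanging the two tensor factors,
so $V^{I_\ell}$ consists of the symmetric tensors.)

We use two standard facts on the cohomology of Hilbert modular surfaces; see
\cite{BL}, \cite[\S5]{Nek} and \cite[\S4]{LLZ18}.
\begin{itemize}
\item[(A)] There is a $G_\Q\times G(\A_f)$-equivariant embedding
$V\otimes\Pi\hookrightarrow\varinjlim_K H^2_c(Y_G(K)_{\bar\Q},\D^\vee)$, which we
fix.
\item[(B)] No cuspidal system of Hecke eigenvalues, taken outside any finite set
of primes, occurs in $H^3(Y_G(K)_{\bar\Q},\D)$.
\end{itemize}
By (A) and Poincar\'e duality, each $w\in\Pi^K$ defines a $G_\Q$-equivariant map
$q_w:H^2(Y_G(K)_{\bar\Q},\D(2))\to V^*$. By (B) there is a spherical Hecke
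operator $\theta$, supported away from any given finite set of primes, which
kills $H^3(Y_G(K)_{\bar\Q},\D)$ and satisfies $q_w\theta=q_w$. For a number
field $E$, apply $\theta$, then the Hochschild--Serre map, then $q_w$. This
defines
\[
\pr_w:H^3(Y_G(K)_E,\D(2-j))\longrightarrow H^1(E,V^*(-j)).
\]
Two choices $\theta,\theta'$ give the same map, as one sees by comparing both
with $\theta\theta'$. Hence $\pr_w$ inherits the functoriality of Poincar\'e
duality and of the spectral sequence. It is linear in $w$, it is compatible with
pushforward in $K$ and with extensions and automorphisms of $E$, and
$\pr_{gw}(gx)=\pr_w(x)$ for $g\in G(\A_f)$.

\subsection{Definition of the pairing}
Fix a function $\phi_S\in\Ss(\Q_S^2)$, an open compact subgroup
$K_S\subset G(\Q_S)$, and an open subgroup $W_S\subset K_S\cap H(\Q_S)$ fixing
$\phi_S$. These will be the components at $S$ of all functions and levels, and
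we omit them from the notation. Let $\A_f^S$ be the finite ad\`eles away from
$S$, and give $H(\hat\Z^S)$ volume $1$. Put
\[
\bH=\varinjlim_{(N,S)=1}H^1(\Q(\mu_N),V^*(-j)).
\]
Since $L$ has characteristic zero, each term injects into $\bH$. Inside $\bH$,
corestriction is the sum over the relative Galois group.

Let $\phi\in\Ss_0((\A_f^S)^2)$ and $w\in\Pi^{K_S}$. Choose open compact
subgroups $K\subset G(\A_f^S)$ fixing $w$ and $W\subset K\cap H(\A_f^S)$ fixing
$\phi$. Let $E_W$ be the subfield of $\bigcup_{(N,S)=1}\Q(\mu_N)$ fixed by
$\sigma(\det W)$. Then $Y_H(W)$ is a curve over $E_W$, and $\iota$ induces a
finite map $\iota_W:Y_H(W)\to Y_G(K)_{E_W}$.

\begin{defi}
We set
\[
\fz_W(\phi,w)=\pr_w\big(\iota_{W,*}\,\E(\phi)\big)\in H^1(E_W,V^*(-j)),\qquad
\fz(\phi,w)=c(W)\,\fz_W(\phi,w)\in\bH,
\]
where $c(W)=\vol(W)\,[E_W:\Q]$.
\end{defi}

\begin{prop}\label{global}
The pairing $\fz$ is independent of $K$ and $W$, is bilinear, and satisfies
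\[
\fz(h\phi,hw)=\|\det h\|^{-\nu}\sigma(\det h)\,\fz(\phi,w)
\qquad\text{for all }h\in H(\A_f^S).
\]
\end{prop}
\begin{proof}
Independence of $K$ holds because $\pr_w$ is compatible with pushforward. For
$W'\subset W$, the map $Y_H(W')\to Y_H(W)\times_{E_W}E_{W'}$ is finite \'etale
of degree $c(W)/c(W')$. Pullback followed by pushforward is multiplication by
this degree. This gives independence of $W$, and bilinearity follows.

Finally, $hWh^{-1}$ has the same volume and determinant as $W$. Right
translation by $h$ identifies the map $\iota_{hWh^{-1}}$, of level $hKh^{-1}$,
with $\iota_W$, and acts on $E_W$ by $\sigma(\det h)$. Therefore
$\pr_{hw}\big(\iota_{hWh^{-1},*}\,h\E(\phi)\big)=\sigma(\det h)\,\fz_W(\phi,w)$.
Now use \eqref{eisequiv}.
\end{proof}

\subsection{Definition of the classes}\label{classes}
Let $v\in\Pi$ be fixed by $K_S$, by $G(\Z_\ell)$ for all
$\ell\notin S\cup\{p\}$, and by the matrices in $G(\Z_p)$ which are upper
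triangular modulo $p$. Assume that $p^{-t-t'}U(p)v=\alpha v$ with $\alpha\neq0$.
(In \cite{Grossi} the form is ordinary and $\alpha$ is a unit.) For a large
integer $n$, let $K_n\subset G(\hat\Z^S)$ be the group of matrices with bottom
row congruent to $e$ modulo $p^n$. We write $\eta_{\ell,m}$ for the element
$\eta_m$ of $G(\Q_\ell)$.

Let $N=Mp^m$, with $M$ prime to $S\cup\{p\}$ and $m\geq0$. Define
$\phi=\bigotimes_{\ell\notin S}\phi_\ell$ and $W=\prod_{\ell\notin S}W_\ell$ as
follows. For $\ell\nmid Mp$ take $\phi_\ell=\phi_0$ and $W_\ell=H(\Z_\ell)$. For
$\ell\mid Mp$ take
\[
\phi_\ell=\ch(e+\ell^i\Z_\ell^2),\qquad
W_\ell=\{h\in H(\Z_\ell): eh\equiv e \bmod \ell^i,\ \det h\equiv1\bmod N\},
\]
where $i=2$ if $\ell\mid M$, and $i\geq2m+n$ if $\ell=p$. Then $W$ fixes $\phi$,
and
\begin{equation}\label{volume}
E_W=\Q(\mu_N),\qquad c(W)=\prod_{\ell\mid Mp}\int\phi_\ell.
\end{equation}
Consider the vector
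\[
w_{M,m}=\eta_{p,m}\prod_{\ell\mid M}(1-\eta_{\ell,1})\,v=\sum_g\pm\,gv,
\]
where the sum is obtained by expanding the product. The identity
\[
u(-x)\sm{a&b\\c&d}u(x)=\sm{a-xc&\ b+x(a-d)-x^2c\\c&d+xc}
\]
shows that $W\subset gK_ng^{-1}$ for every $g$ in the sum. In particular $W$
fixes $w_{M,m}$.

\begin{defi}\label{defclass}
Put $y_{M,m}=\fz_W(\phi,w_{M,m})$. The \emph{Asai--Flach class}
$z_N\in H^1(\Q(\mu_N),V^*(-j))$ is
\[
z_{N}=\frac1M\begin{cases}
(p^j\sigma_p/\alpha)^m\,y_{M,m}&\text{if }m\geq1,\\
(1-p^j\sigma_p/\alpha)\,y_{M,0}&\text{if }m=0.
\end{cases}
\]
\end{defi}

\begin{rmk}
These are the classes $z^{\Pi,j}_{Mp^m,\alpha}$ of \cite[\S7.2]{Grossi}, where
$\delta=(0,1)$ at split primes. Indeed, since $\pr_{gv}=\pr_v\circ g^{-1}$, the
class $y_{M,m}$ is the image under $\pr_v$ of the signed sum of the pushforwards
of $\E(\phi)$ along
\[
Y_H(W)\longrightarrow Y_G(gK_ng^{-1})_{\Q(\mu_N)}\xrightarrow{\ \cdot g\ }
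Y_G(K_n)_{\Q(\mu_N)}.
\]
This signed sum is what the expression
$\vol(W)^{-1}\mathcal{AF}(\phi\otimes\xi)$ of \cite[\S6.2]{Grossi} encodes. There
the cyclotomic field is introduced through the group
$G^*=\{g\in G:\det g\in\mathbb G_m\}$, for which imposing $\det\equiv1\bmod N$
on the level amounts to extending scalars to $\Q(\mu_N)$. As in
\cite{LLZ18,GrAs}, we understand the pushforward to be formed on $Y_{G^*}$. The
maps above factor through this variety, because $\det g=1$. For $M$ not
square-free, $y_{M,m}$ is the restriction of the class attached to the radical
of $M$, by \eqref{yz} below.
\end{rmk}

\section{Norm relations for the Asai--Flach classes}\label{ES}
\subsection{Reduction to one prime}
By \eqref{volume} we have, in $\bH$,
\begin{equation}\label{yz}
y_{M,m}=\fz\Big(\bigotimes_{\ell\mid Mp}\frac{\phi_\ell}{\int\phi_\ell}\otimes
\bigotimes_{\ell\nmid Mp}\phi_0,\ w_{M,m}\Big).
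\end{equation}
Fix $\ell\notin S$, and freeze the components away from $\ell$ of the function
in \eqref{yz}. By Proposition \ref{global}, the resulting pairing $\fz_\ell$
satisfies \eqref{equiv} with
\[
\rho(a)=|a|^{-\nu}\sigma(a),\qquad\text{so that}\qquad
X=\ell^{-1-\nu}\sigma_\ell^{-1}.
\]
If $\ell\neq p$, it is defined on all of $\Ss(\Q_\ell^2)$, because
$\phi_p(0)=0$. If $\ell=p$, it is defined on the functions vanishing at the
origin. Let $\lambda_\ell$ be its density. For $\ell\mid Mp$, the support of
$\phi_\ell$ is the orbit of $e$ under $W_\ell\cap\SL_2(\Z_\ell)$, and this group
fixes $w_{M,m}$. So Lemma \ref{density}(i) gives
\begin{equation}\label{dictionary}
y_{M,m}=\begin{cases}
\lambda_\ell(w_{M,m})&\text{if }\ell\mid Mp,\\
\fz_\ell(\phi_0,w_{M,m})&\text{if }\ell\nmid Mp.
\end{cases}
\end{equation}
Finally, if $\ell^i$ exactly divides $N$, the operator $\mathcal N_i$ of
\S\ref{secdist} acts on $H^1(\Q(\mu_{N\ell}),V^*(-j))$ as the sum over
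$\gal(\Q(\mu_{N\ell})/\Q(\mu_N))$. In other words, it is corestriction to
$\Q(\mu_N)$.

\subsection{Vertical and tame relations}
Let $N=Mp^m$ as above.

\begin{thm}[Vertical norm relations]\label{vertical}
If $\ell\mid Np$, then $\cores^{\Q(\mu_{N\ell})}_{\Q(\mu_N)}z_{N\ell}=z_N$.
\end{thm}
\begin{proof}
Suppose $\ell=p$. The pairing $\fz_p$ does not depend on $m$, and
$y_{M,m}=\lambda_p(\eta_{p,m}w_{M,0})$ by \eqref{dictionary}. The vector
$w_{M,0}$ satisfies the hypothesis of Proposition \ref{dist} and has
$U(p)$-eigenvalue $p^{t+t'}\alpha$. Since $pX=p^{-\nu}\sigma_p^{-1}$, we obtain
\[
\cores y_{M,m+1}=\begin{cases}
\alpha p^{-j}\sigma_p^{-1}\,y_{M,m}&\text{if }m\geq1,\\
(\alpha p^{-j}\sigma_p^{-1}-1)\,y_{M,0}&\text{if }m=0.
\end{cases}
\]
Multiplying by $M^{-1}(p^j\sigma_p/\alpha)^{m+1}$ gives the claim.

If $\ell\mid M$, then $y_{M\ell,m}=y_{M,m}$ in $\bH$ by \eqref{yz}.
Corestriction multiplies this class by $\ell$, which turns the factor
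$1/(M\ell)$ of Definition \ref{defclass} into $1/M$.
\end{proof}

\begin{thm}[Tame norm relations]\label{tame}
If $\ell\notin S$ and $\ell\nmid Np$, then
\[
\cores^{\Q(\mu_{N\ell})}_{\Q(\mu_N)}z_{N\ell}
=P_\ell(V,\ell^{-1-j}\sigma_\ell^{-1})\,z_N.
\]
\end{thm}
\begin{proof}
The vector $w=w_{M,m}$ is a spherical eigenvector at $\ell$, and $M$ and $M\ell$
give the same pairing $\fz_\ell$. By \eqref{dictionary},
\[
y_{M,m}=\fz_\ell(\phi_0,w),\qquad y_{M\ell,m}=\lambda_\ell(w-\eta_{\ell,1}w).
\]
Theorem \ref{localthm} and \eqref{euler} now give
\[
\cores y_{M\ell,m}=\ell\,P_w(\ell^{-1-\nu}\sigma_\ell^{-1})\,y_{M,m}
=\ell\,P_\ell(V,\ell^{-1-j}\sigma_\ell^{-1})\,y_{M,m}.
\]
Divide by $M\ell$ and apply the factor at $p$ from Definition \ref{defclass},
which commutes with corestriction and with $\sigma_\ell$.
\end{proof}

\subsection{The Rankin--Selberg case}
Sections \ref{local} and \ref{towards} depend on $F$ only through
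$\Oo_F\otimes\Z_\ell$. Their split case therefore applies unchanged to
$G=\GL_2\times\GL_2$. With a product of two modular curves in place of $Y_G$,
the same argument proves the norm relations for the Beilinson--Flach classes in
the form considered in \cite[\S7.4]{Grossi}.

\end{document}
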